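\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\MM}{\mathbb M}
\newcommand{\NN}{\mathbb N}
\newcommand{\HH}{\mathbb H^*_{\mathbb T}}
\newcommand{\M}{\mathcal M}
\newcommand{\Ch}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\hD}{\widehat{\mathcal D}}
\newcommand{\LL}{\mathcal L}
\newcommand{\g}{\mathfrak g}
\newcommand{\uu}{\mathbf u}
\newcommand{\hb}{\mathbf h}
\newcommand{\tb}{\mathbf t}
\newcommand{\xb}{\mathbf x}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Leaf}{Leaf}
\DeclareMathOperator{\Slope}{Slope}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Mon}{Mon}
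\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Colored butterflies]{Bow varieties---colored butterflies and \\ the Rim\'anyi--Shou conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rim\'anyi and Shou described the torus fixed points of Cherkis bow varieties by butterfly diagrams. They conjectured that the stable envelope of a fixed point is represented, through a limit, by an explicit symmetrized rational function. We prove this for every brane diagram, and extend it to all chambers and to affine type A. The limit is taken non-tangentially (the unrestricted limit need not exist), and it equals a sum over monotone colorings of a butterfly diagram. We also prove the K theoretic version, under a condition on the slope which we show cannot be dropped.
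\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A characteristic class becomes a tool for calculation once it has a formula in Chern roots. For the stable envelopes of Maulik and Okounkov \cite{MO} the model of such a formula is the weight function of a partial flag variety \cite{RTV}: a product of linear factors and their inverses, symmetrized in the roots of each tautological bundle. Formulas of this kind are also known for Nakajima quiver varieties, by abelianization \cite{AO,Sm,D} and by Hall algebra methods \cite{B}.

Cherkis bow varieties \cite{Ch,NT} enlarge the class of quiver varieties of type A. Rim\'anyi and Shou \cite{RS} proved that their torus fixed points are the representations drawn by {\em butterfly diagrams} (see also \cite[Appendix A]{N}). Using this theorem they attached a rational function $W_f$ to each fixed point $f$, and made a conjecture in three parts \cite[\S6.6]{RS}. First, although restricting $W_f$ to a fixed point $g$ may produce terms $0/0$, the restriction exists as a limit and is a polynomial. Second, these limits are the restrictions of one polynomial in the Chern classes of the tautological bundles. Third, this class satisfies the axioms of the stable envelope of $f$. They also reported computer evidence for a K theoretic analogue.

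Much has been proved since then. Stroppel and Wehrhan \cite{SW} gave a proof that cohomological stable envelopes exist on bow varieties of finite type. Botta and Rim\'anyi proved 3d mirror symmetry for their elliptic stable envelopes \cite{BR1}. The work closest to ours is \cite{BR2}, where the same authors give shuffle formulas in cohomology, K theory and elliptic cohomology. Those formulas are for separated diagrams of finite type, have one factor for each tie, and are derived from flag varieties by fusion. The function $W_f$ has one block for each D5 brane, and is defined for every order of the 5-branes. To our knowledge the conjecture about it has remained open. Its second part does not follow from Kirwan surjectivity, because bow varieties can have odd cohomology, see \cite{J,GR}.

Our first goal is to prove all three parts of the conjecture. We do so for every chamber, and for diagrams on a circle as well as on a line; the former include Hilbert schemes of points in the plane and instanton moduli spaces. Theorem~\ref{thm:main} also evaluates the limit:
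\[
\lim_{g} W_f=\Stab(f)|_g=\sum_{\kappa} e(T^-_\kappa).
\]
Here $\kappa$ runs over the colorings of the butterfly diagram of $g$ that use the colors prescribed by $f$ and weakly increase along the arrows. Each summand is a ratio of products of non-zero linear forms. The meaning of the limit is not specified in \cite{RS}, and it matters. Non-tangential limits always exist, and in finite type one may also substitute the variables one at a time from left to right. The unrestricted limit fails to exist already in an example of \cite{RS}.

Our second goal is the K theoretic statement. Here the function has to be multiplied by a monomial before it is symmetrized, and the answer depends on the slope. Theorem~\ref{thm:K} gives a condition on quadruples of NS5 branes under which a suitable monomial exists. The condition holds for small positive and small negative slopes. Whenever a generic slope violates it on a quadruple, there is a bow variety with two D5 branes for which no monomial works.

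The proof has a combinatorial and a geometric half. The first compares zeros and poles on a butterfly, in the spirit of Negu\c t's evaluations of shuffle elements on Young diagrams \cite{Ne}. The second pushes forward the virtual class of a space of flags of subrepresentations. This is the correspondence that defines Hall algebra multiplication \cite{SV}, and for quivers its relation to stable envelopes is known \cite{B,BD,COZZ}. We show that it is compatible with the open conditions at the D5 branes. Throughout we use the stability condition of \cite{RS}, and we do not treat elliptic cohomology.

\section{Bow varieties and their fixed points}

\subsection{Brane diagrams, bow varieties}
A {\em brane diagram} $\DD$ consists of finitely many D5 branes $U$ and NS5 branes $V$, placed on a line ({\em finite type}) or on a circle ({\em affine type}). They cut it into D3 branes $X$, which carry multiplicities $d_X\geq0$. In finite type the two unbounded D3 branes have multiplicity $0$. In affine type we require at least one 5-brane of each kind. Superscripts $-$ and $+$ denote the left and right neighbors of a brane, and we put $k_U=d_{U^-}-d_{U^+}$.

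Let $\A$ be the torus with a coordinate $\uu_U$ for each D5 brane and, in affine type, one more coordinate $\tb$. In finite type put $\tb=1$. Let $\T=\A\times\C^\times$, with last coordinate $\hb$. The first Chern classes of these characters are $u_U,t,\hbar$. We set $\tb_{V_0}=\tb$ for one chosen NS5 brane $V_0$, and $\tb_V=1$ for the others.

Let $W_X=\C^{d_X}$, let $G=\prod\GL(W_X)$ with Lie algebra $\g$, and let $\C_U$ be the line with character $\uu_U$. The $G\times\T$-module $\MM$ consists of the tuples
\begin{gather*}
A_U\in\Hom(W_{U^+},W_{U^-}),\qquad B_U\in\hb\End(W_{U^-}),\qquad B'_U\in\hb\End(W_{U^+}),\\
a_U\in\Hom(\C_U,W_{U^-}),\qquad b_U\in\hb\Hom(W_{U^+},\C_U),\\
C_V\in\hb\tb_V^{-1}\Hom(W_{V^+},W_{V^-}),\qquad D_V\in\tb_V\Hom(W_{V^-},W_{V^+}).
\end{gather*}
Let $\NN=\bigoplus_U\hb\Hom(W_{U^+},W_{U^-})\oplus\bigoplus_X\hb\End(W_X)$. The equivariant map $\mu:\MM\to\NN$ has components
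\[
\mu_U=B_UA_U-A_UB'_U+a_Ub_U,\qquad\qquad \mu_X=B'_{X^-}-B_{X^+},
\]
where, if $X^-$ or $X^+$ is an NS5 brane $V$, the corresponding term is to be read as $B'_V=-D_VC_V$ or $B_V=-C_VD_V$. Let $\widetilde\M\subset\mu^{-1}(0)$ be the open set where, for all $U$,
\begin{itemize}
\item[(S1)] $\ker A_U\cap\ker b_U$ contains no non-zero $B'_U$-invariant subspace;
\item[(S2)] $\Imm A_U+\Imm a_U$ lies in no proper $B_U$-invariant subspace.
\end{itemize}
A point of $\widetilde\M$ is {\em stable} if the following holds. If $S=\bigoplus S_X$ is invariant under $A,B,B',C,D$, contains all $\Imm a_U$, and all $A_U$ induce isomorphisms on the quotients $W_X/S_X$, then $S=\bigoplus W_X$. Let $\M$ be the set of stable points. The {\em bow variety} is $\Ch=\Ch(\DD)=\M/G$.

We use the following facts from \cite[\S2]{NT} and \cite[\S2]{Ta}, see also \cite[\S3]{RS}. The variety $\widetilde\M$ is affine, and $\Ch$ is projective over the affine variety $\widetilde\M/\!\!/G$. The differential $d\mu$ is surjective along $\M$, and $\M\to\Ch$ is a principal $G$-bundle. In particular $\Ch$ is smooth.

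\subsection{The tangent class}
We write $\xi_X$ both for the class of $W_X$ and for the tautological bundle it induces. The tangent bundle of $\Ch$ is induced by $T=\MM-\NN-\g$, that is,
\begin{equation}\label{eq:T}
\begin{aligned}
T={}&\sum_U\Big((1-\hb)\xi_{U^-}\xi_{U^+}^*+\hb\uu_U\xi_{U^+}^*+\uu_U^{-1}\xi_{U^-}+\hb\xi_{U^-}\xi_{U^-}^*+\hb\xi_{U^+}\xi_{U^+}^*\Big)\\
&+\sum_V\Big(\tb_V\xi_{V^+}\xi_{V^-}^*+\hb\tb_V^{-1}\xi_{V^-}\xi_{V^+}^*\Big)-(1+\hb)\sum_X\xi_X\xi_X^*.
\end{aligned}
\end{equation}
Let $T^{1/2}$ be obtained by putting $\hb=0$ in this expression. It plays the role of a polarization, as in \cite{Sh,BR2}.

In finite type let $\hD=\DD$. In affine type let $\hD$ be the universal cover of $\DD$. Its D3 branes are labeled $(X,j)$ with $j\in\Z$, where $j$ drops by one as we cross a lift of $V_0$ from left to right. We identify each D5 brane $U$ with its lift in the sheet $j=0$. The symbol $<$ between branes of $\hD$ means ``left of''. Functions $v$ on the D3 branes of $\hD$ will always have finite support and vanish on unbounded branes. We put $\delta_V(v)=v_{V^+}-v_{V^-}$, and call $v$ {\em unframed} if it is constant across every D5 brane of $\hD$.

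\begin{lemma}\label{lem:rank}
Let $S\to\A$ be a surjection of tori. Suppose $S$ acts on the spaces $W_X$ so that $\xi_{U^-}-\xi_{U^+}=k_U\uu_U$ for all $U$. Regard $T$ as a virtual $S$-module, with $\hb=1$.
\begin{enumerate}
\item We have $T=T^{1/2}+(T^{1/2})^*+\sum_Uk_U(k_U-1)$. In particular $T$ is self-dual.
\item The multiplicity of the trivial character in $T$ is $\leq0$. It is negative if some $W_X$ has a weight that is not of the form $\uu_U\tb^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $\Delta_V=\tb_V\xi_{V^+}-\xi_{V^-}$ we have
\begin{align}
T&=\sum_U\big(\uu_U\xi_{U^+}^*+\uu_U^{-1}\xi_{U^-}\big)-\sum_V\Delta_V\Delta_V^*,\label{eq:T1}\\
T^{1/2}&=\sum_U(1-k_U)\uu_U^{-1}\xi_{U^-}+\sum_V\Delta_V\xi_{V^-}^*.\label{eq:half}
\end{align}
The two sides of (1) differ by the sum of $\xi_{E^-}\xi_{E^-}^*-\xi_{E^+}\xi_{E^+}^*$ over all 5-branes $E$, which is zero.

For (2), sort the weights into cosets $\chi\tb^{\Z}$. For one coset let $v_{(X,j)}$ be the multiplicity of $\chi\tb^j$ in $W_X$, and write $\delta_V=\delta_V(v)$. If the coset contains no $\uu_U$, then $v$ is unframed. It contributes $-\sum\delta_V^2$ to the multiplicity in question, which is negative unless $v=0$. If $\chi=\uu_U$, then $v$ is constant across all D5 branes of $\hD$ except $U$, and it contributes
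\[
v_{U^-}+v_{U^+}-\sum_V\delta_V^2=-\sum_{V<U}\delta_V(\delta_V-1)-\sum_{V>U}\delta_V(\delta_V+1)\leq0.\qedhere
\]
\end{proof}

\subsection{Butterflies}\label{sec:butterflies}
At an $\A$-fixed point the spaces $W_X$ are $\A$-modules. By (S1) and (S2), $A_U$ is bijective on the weight spaces of weight other than $\uu_U$. Hence Lemma~\ref{lem:rank} shows that the fixed point is isolated, and so $\Ch^{\A}=\Ch^{\T}$ is finite. We assume it is not empty.

A {\em tie diagram} joins each D5 brane $U$ of $\DD$ to a finite set of NS5 branes of $\hD$. If $d^U_Y$ is the number of ties of $U$ that cover the D3 brane $Y$ of $\hD$, we require $\sum_{U,j}d^U_{(X,j)}=d_X$. The {\em butterfly} of $U$ has a column of $d_Y^U$ dots over each $Y$, at consecutive integer heights. The column over $U^-$ has top $0$ and bottom $1-d^U_{U^-}$ (also when it is empty). Across a D5 brane the bottoms of the columns agree. Across an NS5 brane right of $U$ the tops agree. Across an NS5 brane left of $U$ the top on the left is one lower than the top on the right. A dot at height $l$ over $(X,j)$ stands for a basis vector of $W_X$ of weight $\uu_U\tb^j\hb^l$.

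With these weights $\MM$ is a $\T$-module. Its invariant matrix entries are called {\em arrows}. An arrow runs between two dots, or between a dot and one of the {\em nodes} $\C_U$.

\begin{theorem}[{\cite[\S\S4.3--4.6]{RS}, \cite[Appendix A]{N}}]
The fixed points correspond bijectively to tie diagrams. The weights of $\xi_X|_g$ are the weights of the dots of $g$ over $X$. The point $g$ has a representative $m_g\in\M$ in which all arrows have coefficient $\pm1$ and all other entries are $0$.
\end{theorem}

The affine case is reduced to the finite one by splitting the $W_X$ according to the powers of $\tb$, see \cite[\S3.2]{GR} and the appendix of \cite{RS}. We record three consequences. Put $[k]=(1-\hb^{-k})/(1-\hb^{-1})$.
\begin{itemize}
\item[(B1)] The weights of $\xi_X|_g$ are distinct.
\item[(B2)] $\xi_{U^-}|_g-\xi_{U^+}|_g=\uu_U[k_U]$, and $\uu_U\hb$ is not a weight of $\xi_{U^-}|_g$.
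\item[(B3)] The $\A$-modules $\xi_X|_g$ determine $g$.
\end{itemize}

\subsection{Stable envelopes}\label{sec:stab}
Call a cocharacter $\sigma$ of $\A$ {\em generic} if $\Ch^\sigma=\Ch^{\T}$, and $\sigma$ pairs non-trivially with all non-trivial characters $\uu_U\uu_{U'}^{-1}\tb^j$ with $|j|\leq2\sum d_X+1$. In finite type this just says that the coordinates of $\sigma$ are distinct \cite{SW}. The choice made in \cite{RS} is $\sigma(z)=(z,z^2,\ldots,z^n)$, with the D5 branes $U_1,\ldots,U_n$ numbered from the left. We call it {\em standard}.

Fix a generic $\sigma$, and let $T_f\Ch=N_f^+\oplus N_f^-$ according to the sign of the $\sigma$-weights. Both summands have dimension $\frac12\dim\Ch$ by Lemma~\ref{lem:rank}. The set
\[
\Leaf(f)=\{p\in\Ch:\lim_{z\to0}\sigma(z)p=f\}
\]
is $\T$-equivariantly isomorphic to $N_f^+$, and the repelling set of $f$ to $N_f^-$ \cite{BB}. The relations $g\in\overline{\Leaf(f)}$ generate a partial order $g\leq f$. The union $L$ of all leaves is closed, because $\Ch$ is projective over an affine variety. Hence so is $\Slope(f)=\bigcup_{g\leq f}\Leaf(g)$. These objects depend only on the chamber of $\sigma$ in the arrangement of tangent weights \cite[\S3.2]{MO}, and every chamber contains generic cocharacters.

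\begin{definition}[\cite{MO}]
The stable envelope $\Stab(f)\in H_{\T}^{\dim_{\C}\Ch}(\Ch)$ is a class such that
\begin{itemize}
\item (support) it vanishes on the complement of $\Slope(f)$;
\item (normalization) $\Stab(f)|_f=e(N_f^-)$;
\item (boundary) $\Stab(f)|_g$ is divisible by $\hbar$ for $g\neq f$.
\end{itemize}
\end{definition}

There is at most one such class \cite[\S3.3.4]{MO}. Rim\'anyi and Shou work in the ring $\HH(\Ch)\subset\bigoplus_gH^*_{\T}(g)$ generated over $H_{\T}^*(\mathrm{pt})$ by the restrictions of the Chern classes of the $\xi_X$. They replace the support axiom with two local ones. Let $N_{g,f}\subset T_g\Ch$ be an invariant complement to the span of $N_g^+$ and of the tangent lines of the invariant curves that join $g$ to fixed points $h$ with $g<h\leq f$. The local axioms are:
\begin{itemize}
\item (support-1) $\Stab(f)|_g=0$ for $g\notin\Slope(f)$;
\item (support-2) $e(N_{g,f})$ divides $\Stab(f)|_g$.
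\end{itemize}

\section{The formula for stable envelopes}

\subsection{The function $W_f$}
Fix a fixed point $f$. Write each $\xi_X$ as a sum of Grothendieck roots $\xb$, with Chern roots $x$, and match these roots with the dots of $f$ over $X$. The {\em color} of a root is the $\A$-weight of its dot. Give $\uu_U,\tb,\hb$ the colors $\uu_U,\tb,1$, and extend colors multiplicatively to monomials. For a sum of monomials $E$, let $E^-,E^0,E^+$ be the parts on whose colors $\sigma$ is negative, zero, and positive. For the standard $\sigma$, the part $T^-$ consists of the $f$-small terms of \cite[\S\S6.6--6.7]{RS}. Define
\[
W_f=\frac1{\prod_{U,Y}d^U_Y!}\,\Sym\big(e(T^-)\big),\qquad\qquad e(T^-)=\frac{e(\MM^-)}{e(\NN^-)\,e(\g^-)}.
\]
Here $e$ is the product of the first Chern classes of the monomials, $\Sym$ sums over the permutations of the roots of each $\xi_X$, and the numbers $d^U_Y$ are those of $f$.

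For a fixed point $g$, let $\Loc_g$ send the roots of $\xi_X$ to the weights of $\xi_X|_g$, in any order. Keep $u_U,t,\hbar$ at generic values. Consider the analytic arcs
\[
x(\epsilon)=\Loc_g(x)+c_x\epsilon+O(\epsilon^2),\qquad\text{with the numbers $c_x$ pairwise distinct.}
\]
If $W_f$ has one and the same limit along all of these arcs, we call it the {\em non-tangential limit} and denote it by $\lim_gW_f$.

\subsection{Colored butterflies}

\begin{definition}
An {\em $f$-coloring} $\kappa$ of $g$ assigns an $\A$-character $\kappa(x)$ to each dot $x$ of $g$, so that the colors over $X$ are the $\A$-weights of $\xi_X|_f$, with multiplicities. Let $w(x)$ be the $\A$-weight of $x$. The {\em excess} of $x$ is $\eta(x)=\kappa(x)/w(x)$, and its {\em level} is $\langle\sigma,\eta(x)\rangle$. Nodes have excess $1$ and level $0$. The coloring is {\em monotone} if the level weakly increases along every arrow. Let $\Mon(f,g)$ be the set of monotone $f$-colorings of $g$.
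\end{definition}

In finite type with the standard $\sigma$, write $i$ for the color $\uu_{U_i}$ and give the node $\C_{U_i}$ the color $i$. Then a coloring is monotone if the colors weakly increase along the arrows.

A coloring matches the roots with the dots of $g$, up to permuting roots of the same bundle and color. There are $\prod d_Y^U!$ such permutations, and they fix $e(T^-)$. Hence the colorings label the terms of $W_f$. We write $E_\kappa$ for the result of replacing each root in $E$ by the $\T$-weight of its dot.

\begin{theorem}\label{thm:main}
Let $\DD$ be a brane diagram of finite or affine type, let $\sigma$ be generic, and let $f$ be a fixed point.
\begin{enumerate}
\item For every fixed point $g$ the non-tangential limit exists, and
\begin{equation}\label{eq:main}
\lim_gW_f=\sum_{\kappa\in\Mon(f,g)}\frac{e(\MM_\kappa^-)}{e(\NN^-_\kappa)\,e(\g^-_\kappa)}.
\end{equation}
No factor on the right is zero. In finite type the iterated limit, taken one root at a time through the bundles from left to right, exists and has the same value.
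\item The stable envelope of $f$ exists, and \eqref{eq:main} is $\Stab(f)|_g$. In finite type it also satisfies (support-1) and (support-2).
\item The tuple $(\lim_gW_f)_g$ belongs to $\HH(\Ch)$.
\end{enumerate}
\end{theorem}

For finite type and the standard $\sigma$ this is the conjecture of \cite{RS}. The three parts are proved in Sections~\ref{sec:limit}, \ref{sec:geometry} and~\ref{sec:taut}.

\subsection{Examples}

\begin{example}
Let $\DD=/1/2/3/4/5\backslash2\backslash$, where $/$ is an NS5 brane and $\backslash$ is a D5 brane, and let $\sigma$ be standard. Let $U_2$ be tied to the first two NS5 branes in $f$, and to the last two in $g$. There is one monotone coloring. The butterfly of $U_2$ has color $2$ throughout, and the butterfly of $U_1$ is colored
\[
\begin{matrix}
&&&&1\\
&&&1&1\\
&&1&1&1\\
&2&2&2&\\
2&2&2&&
\end{matrix}
\]
Formula \eqref{eq:T} gives $T^-_\kappa=\hb+\hb^2$. So $\Stab(f)|_g=2\hbar^2$, in agreement with the table of \cite[\S6.4]{RS}.
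\end{example}

\begin{example}
The circle with one 5-brane of each kind and both multiplicities $d$ gives the Hilbert scheme of $d$ points in $\C^2$. Let $\langle\sigma,\tb\rangle>0$. By Lemma~\ref{lem:mono} below we may contract the $A$-arrows, which turns the butterflies of $f$ and $g$ into Young diagrams $\nu_f$ and $\nu_g$. The sum \eqref{eq:main} then runs over the reverse plane partitions of shape $\nu_g$ whose entries, added to the contents of their boxes, give the multiset of contents of $\nu_f$.
\end{example}

\begin{example}[The unrestricted limit need not exist]
Let $\DD=\backslash1/2/2\backslash2\backslash1/$, and let $f,g$ be the fixed points numbered $2$ and $5$ in \cite[\S6.5]{RS}. Write $x_{i1},x_{i2}$ for the roots of the $i$th bundle. As in \cite[\S6.7]{RS},
\begin{multline*}
e(T^-)=(x_{11}-x_{22}+\hbar)(x_{31}-u_2)(x_{41}-u_3)(u_2-x_{42}+\hbar)\\
\times\frac{(x_{21}-x_{32}+\hbar)(x_{31}-x_{22})(x_{31}-x_{42})(x_{41}-x_{42}+\hbar)}{(x_{21}-x_{22})(x_{21}-x_{22}+\hbar)(x_{31}-x_{32})(x_{41}-x_{42})(x_{31}-x_{42}+\hbar)}.
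\end{multline*}
Exactly two of the eight terms of $W_f$ have a pole on the hyperplane $x_{32}-x_{41}+\hbar=0$. They depend on $x_{11}$ only through $x_{11}-x_{22}+\hbar$ and $x_{11}-x_{21}+\hbar$ respectively, so their residues do not cancel. At $g$ we have $x_{32}=u_3-\hbar$ and $x_{41}=u_3$. Thus $W_f$ is unbounded in every neighborhood of the point $\Loc_g$.
\end{example}

\section{The combinatorics of the limit}\label{sec:limit}

\subsection{Arrows and cells}
Fix $g$. The $\T$-invariant matrix entries of $\NN$ at $g$ will be called {\em cells}. A cell has a source dot and a target dot in the same butterfly, the target being one unit lower. It is located either at a D3 brane $X$ of $\hD$, or at a D5 brane $U$ of $\hD$. In the latter case its source is over $U^+$ and its target is over $U^-$.

Restrict $\mu$ to the span of the arrows. The coordinate of $\mu$ given by a cell is then a signed sum of paths of arrows from its source to its target. The possible paths are of the following types.
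\[
\begin{array}{c|c|c}
\text{location}&\text{left path}&\text{right path}\\\hline
X&B'_{X^-}\ \text{ or }\ D_{X^-}C_{X^-}&B_{X^+}\ \text{ or }\ C_{X^+}D_{X^+}\\
U&B_UA_U\ \text{ or }\ a_Ub_U&A_UB'_U
\end{array}
\]
Order the cells of a butterfly from left to right, and those at the same brane from top to bottom.

\begin{lemma}\label{lem:cells}
Each cell has exactly one left path and one right path. Each arrow lies on at most one left path and at most one right path. If it lies on the right path of $c$ and on the left path of $c'$, then $c$ precedes $c'$.
\end{lemma}

\begin{proof}
By (B1) a cell has at most one path of each type. The types $B_UA_U$ and $a_Ub_U$ cannot both occur, since $\uu_U\hb$ is not a weight of $\xi_{U^-}|_g$. So there is at most one path on each side. There is at least one path, because $d\mu$ is surjective at $m_g$, and hence surjective on invariants. There cannot be exactly one, because $\mu(m_g)=0$ and all arrows have non-zero coefficients.

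For the remaining claims we read the table. A $C_V$- or $D_V$-arrow can be on a right path only at $V^-$, and on a left path only at $V^+$. For a $B_U$-arrow these two locations are $U^-$ and $U$, and for a $B'_U$-arrow they are $U$ and $U^+$. In each case the arrow determines the cell. An $A_U$-arrow at height $l$ can be on the right path only of the cell at $U$ with source at height $l+1$, and on the left path only of the cell at $U$ with source at height $l$. The arrows $a_U,b_U$ are on no right path and on at most one left path.
\end{proof}

\subsection{Zeros outnumber poles}
Given a coloring, call an arrow or a cell {\em descending} if its target has smaller level than its source.

\begin{lemma}\label{lem:count}
A monotone coloring has no descending cell. Any other coloring has more descending arrows than descending cells.
\end{lemma}

\begin{proof}
Both paths of a descending cell contain a descending arrow. This proves the first claim. The second is clear if there is no descending cell. Otherwise choose a descending arrow on the right path of each descending cell. By Lemma~\ref{lem:cells} these arrows are distinct. Now take the first descending cell of some butterfly, and a descending arrow on its left path. This arrow can lie on the right path only of an earlier cell, so it was not chosen.
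\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Consider the term of $W_f$ labeled by $\kappa$. The monomials of $\MM$ and $\NN$ that become trivial at $g$ are the arrows and the cells. The color of such a monomial is the excess of its target divided by that of its source. So the vanishing factors of $e(\MM^-)$ are the descending arrows, and those of $e(\NN^-)$ are the descending cells. By (B1) no factor of $e(\g^-)$ vanishes.

If $\kappa$ is monotone, no factor vanishes at all. Suppose it is not. Along our arcs each descending cell gives a zero of order exactly one in the denominator, since its two ends are different roots. Each descending arrow gives a zero of order at least one in the numerator. By Lemma~\ref{lem:count} the term tends to $0$.

For the iterated limit, let $I$ consist of the nodes and the dots substituted so far. As we proceed from left to right, a cell with both ends in $I$ has its whole left path in $I$. So by Lemma~\ref{lem:cells} there are always at least as many descending arrows as descending cells inside $I$. The factors that vanish when the next root $x$ is substituted all equal $\pm(x-\Loc_g(x))$. They therefore cancel in pairs until the first step at which the arrows outnumber the cells, and at that step the term becomes $0$. Such a step occurs exactly when $\kappa$ is not monotone.
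\end{proof}

\section{Filtered representations and monotone colorings}

\subsection{Filtered representations}
Let $\lambda:\C^\times\to G\times\T$ act on $W_X=\xi_X|_f$ through $\sigma$, and have $\T$-component $\sigma$. The $\lambda$-weight of a monomial is the $\sigma$-weight of its color. Let $\MM^{\geq0}$ and $\NN^{\geq0}$ be the sums of the non-negative weight spaces of $\lambda$.

\begin{lemma}\label{lem:graded}
Let $m\in\widetilde\M\cap\MM^{\geq0}$, and let $m_0=\lim_{z\to0}\lambda(z)m$. The component $A_U$ of $m_0$ is bijective in every $\lambda$-degree other than $i_0=\langle\sigma,\uu_U\rangle$. Moreover $m_0\in\widetilde\M$.
\end{lemma}

\begin{proof}
Fix $U$ and let $A,B,B',a,b$ be the components of $m$. The relation $BA-AB'+ab=0$, together with (S1) and (S2), has two consequences (cf.~\cite[\S2.2]{NT}).
\begin{itemize}
\item[(a)] $A$ is injective on each $B'$-invariant subspace $S\subset\ker b$, since $S\cap\ker A$ is $B'$-invariant.
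\item[(b)] $Q+\Imm A=W_{U^-}$ for each $B$-invariant subspace $Q\supset\Imm a$, since this sum is $B$-invariant.
\end{itemize}
Let $F^i_\pm\subset W_{U^\pm}$ be the sum of the degrees $\geq i$. The maps $A,B,B'$ respect these filtrations, $\Imm a\subset F_-^{i_0}$, and $b(F_+^{i_0+1})=0$. By (B2) the spaces $W_{U^+}$ and $W_{U^-}$ have the same dimension in each degree other than $i_0$. So (a) shows that $A:F^i_+\to F_-^i$ is bijective for $i>i_0$, and (b) shows that $A:W_{U^+}/F_+^i\to W_{U^-}/F^i_-$ is bijective for $i\leq i_0$. This gives the first claim.

Suppose that, for $m_0$, the subspace $S$ is $B'$-invariant and killed by $A$ and $b$. Then $S$ lies in degree $i_0$. Statement (a) applies to $S\oplus F_+^{i_0+1}$, which $A$ maps into $F_-^{i_0+1}$. Comparing dimensions gives $S=0$, so $m_0$ satisfies (S1).

Suppose that, for $m_0$, the subspace $Q$ is $B$-invariant and contains the images of $A$ and $a$. Then $Q$ contains all degrees other than $i_0$. Statement (b) applies to $Q'=Q\cap F_-^{i_0}$, which contains $A(F_+^{i_0})$. Hence $\codim Q'\leq\codim F_+^{i_0}=\codim F_-^{i_0}$. So $Q'=F_-^{i_0}$ and $Q=W_{U^-}$, which is (S2).
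\end{proof}

\subsection{The structure of monotone colorings}
A coloring $\kappa$ of $g$ lets us identify the dots of $g$ with $\lambda$-weight vectors of the same color. The butterfly representation then becomes a point $m_\kappa\in\M$ over $g$. By definition, $m_\kappa\in\MM^{\geq0}$ if and only if $\kappa$ is monotone.

\begin{lemma}\label{lem:mono}
An $f$-coloring is monotone if and only if the following two conditions hold.
\begin{enumerate}
\item The two ends of each $A_U$-arrow have the same color, and each dot over $U^\pm$ that is on no $A_U$-arrow has color $\uu_U$.
\item All levels are $\geq0$, and they weakly increase along the $B$-, $B'$-, $C$- and $D$-arrows.
\end{enumerate}
\end{lemma}

\begin{proof}
By (B2), the dots over $U^\pm$ that are on no $A_U$-arrow have $\A$-weight $\uu_U$, and the source of $b_U$ is one of them. Under (1) these dots have level $0$. So (1) and (2) imply monotonicity.

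Conversely, let $\kappa$ be monotone. The $A_U$-arrows form a partial matching. By Lemma~\ref{lem:graded} applied to $m_\kappa$, each dot over $U^\pm$ of color other than $\uu_U$ is matched with a dot of its own color. This gives (1). The dots of level $\geq0$ span an invariant subspace containing all $\Imm a_U$, and by (1) the maps $A_U$ are bijective on the quotient. By stability this subspace is everything, which gives (2).
\end{proof}

Given $\kappa\in\Mon(f,g)$, let $\A\times\A$ act on the dot $x$ by the character $(w(x),\eta(x))$, and map $\A\times\A$ to $\A$ by the first projection. By Lemma~\ref{lem:mono}(1), the hypothesis of Lemma~\ref{lem:rank} holds. We call the resulting virtual module the {\em bigraded} $T$. It is self-dual, and a term with character $(\alpha,\beta)$ has $\A$-weight $\alpha$ and color $\alpha\beta$.

\begin{lemma}\label{lem:hbar}
The set $\Mon(f,f)$ has one element. For it all excesses are $1$, and $T^-_\kappa=N_f^-$. If $g\neq f$ and $\kappa\in\Mon(f,g)$, then some dot has positive level, and the rational function $e(T^-_\kappa)$ vanishes along $\hbar=0$.
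\end{lemma}

\begin{proof}
Since $\sigma$ is generic, a dot has level $0$ only if it has excess $1$. If $g=f$, the levels are non-negative and sum to $0$, so all excesses are $1$. This proves the claims about $\Mon(f,f)$. If $g\neq f$, some excess is non-trivial by (B3).

The factors of $e(T^-_\kappa)$ with $\alpha\neq1$ are prime to $\hbar$. Those with $\alpha=1$ are non-zero multiples of $\hbar$, by Theorem~\ref{thm:main}(1). So the order of vanishing is the rank of the part of the bigraded $T$ with $\alpha=1$ and $\langle\sigma,\beta\rangle<0$. The whole part with $\alpha=1$ is self-dual, and has rank $\dim(T_g\Ch)^{\A}=0$. Hence the order is $-\frac12$ times the multiplicity of $(1,1)$. This is positive by Lemma~\ref{lem:rank}(2).
\end{proof}

\section{The geometry of the formula}\label{sec:geometry}

\subsection{A virtual class}
A {\em prefactor} is a Laurent monomial $\LL$ in the ratios of the roots $\xb$ to the $\T$-weights of their dots in $f$, in which roots of the same bundle and color have the same exponent. Put $e^K(\sum n_ww)=\prod(1-w^{-1})^{n_w}$. Recall that $L$ is the union of the leaves.

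\begin{proposition}\label{prop:virtual}
There are integers $n_h$ such that $S_f=\sum_hn_h[\overline{\Leaf(h)}]$ satisfies
\[
S_f|_g=\sum_{\kappa\in\Mon(f,g)}e(T^-_\kappa)\qquad\text{for all }g.
\]
For each prefactor $\LL$ there are $r_h\in K_{\T}(\mathrm{pt})$ such that $S^K_f=\sum_hr_h[\mathcal O_{\overline{\Leaf(h)}}]$ satisfies $S^K_f|_g=\sum_{\kappa\in\Mon(f,g)}\LL_\kappa\,e^K(T_\kappa^-)$ for all $g$.
\end{proposition}

\begin{proof}
Let $P\subset G$ be the parabolic subgroup with Lie algebra $\g^{\geq0}$, and consider the flag bundle $\pi:\mathcal F=\M/P\to\Ch$. The subspaces $\MM^{\geq0}$ and $\NN^{\geq0}$ are $P\times\T$-invariant, and $\mu(\MM^{\geq0})\subset\NN^{\geq0}$. We regard $\MM^-,\NN^-,\g^-$ as quotient modules, and hence as vector bundles on $\mathcal F$. The last one is the relative tangent bundle of $\pi$. Let
\[
\iota:Z=(\M\cap\MM^{\geq0})/P\hookrightarrow\mathcal F.
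\]
For $m\in\M\cap\MM^{\geq0}$, Lemma~\ref{lem:graded} shows that the image of $\sigma(z)[m]=[\lambda(z)m]$ in $\widetilde\M/\!\!/G$ has a limit as $z\to0$. By properness $\sigma(z)[m]$ has a limit in $\Ch$. Therefore $\pi(Z)\subset L$.

We use equivariant Chow groups \cite{EG}. The refined Gysin map of $0\in\NN^{\geq0}$, applied to $\mu:\MM^{\geq0}\to\NN^{\geq0}$, gives a class $0^!_{\NN^{\geq0}}[\MM^{\geq0}]$. On the stable locus it descends to a class $[Z]^{\mathrm{vir}}\in A_*^{\T}(Z)$. We compute the image of $0^!_{\NN}[\MM^{\geq0}]$ on $\M$ in two ways \cite[\S\S6.2--6.3]{F}. The excess intersection formula gives $0^!_{\NN}[\MM^{\geq0}]=e(\NN^-)\cap0^!_{\NN^{\geq0}}[\MM^{\geq0}]$. On the other hand, $0^!_{\NN}$ commutes with push-forward, the class of $\MM^{\geq0}$ in $\MM$ is $e(\MM^-)$, and $0^!_{\NN}[\MM]$ restricts to $[\M]$ because $d\mu$ is surjective. Thus
\begin{equation}\label{eq:excess}
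e(\NN^-)\cdot\iota_*[Z]^{\mathrm{vir}}=e(\MM^-)\qquad\text{on }\mathcal F.
\end{equation}

By (B1) the fixed points of $\pi^{-1}(g)$ are the points $[m_\kappa]$, one for each coloring. If $\kappa$ is not monotone, then $[m_\kappa]\notin Z$, and $\iota_*[Z]^{\mathrm{vir}}$ restricts to $0$ there. If $\kappa$ is monotone, then $e(\NN_\kappa^-)\neq0$, and by \eqref{eq:excess} the restriction is $e(\MM^-_\kappa)/e(\NN^-_\kappa)$. Localization on the fiber shows that $S_f=\pi_*\iota_*[Z]^{\mathrm{vir}}$ has the stated restrictions. This class comes from $A_*^{\T}(L)$. Its codimension in $\Ch$ is the rank of $T^-$, that is, $\dim N_f^-=\frac12\dim\Ch$. This is also the codimension of every component $\overline{\Leaf(h)}$ of $L$. So $S_f$ is an integer combination of these components.

In K theory let $\mathcal O^{\mathrm{vir}}$ be the alternating sum of the homology sheaves of the Koszul complex of $\mu:\MM^{\geq0}\to\NN^{\geq0}$, descended to $Z$. Near $\M$ the Koszul complex of $\mu:\MM\to\NN$ resolves $\mathcal O_{\M}$. Computing the derived tensor product of $\mathcal O_{\M}$ and $\mathcal O_{\MM^{\geq0}}$ with this resolution gives $e^K(\NN^-)\,\iota_*\mathcal O^{\mathrm{vir}}$. Computing it with the Koszul resolution of $\mathcal O_{\MM^{\geq0}}$ gives $e^K(\MM^-)$. This is the analogue of \eqref{eq:excess}. A prefactor is a character of $P\times\T$, hence a line bundle on $\mathcal F$, and $S_f^K=\pi_*(\LL\otimes\iota_*\mathcal O^{\mathrm{vir}})$ has the stated restrictions. It comes from the Grothendieck group of equivariant coherent sheaves on $L$. That group is generated by the $[\mathcal O_{\overline{\Leaf(h)}}]$, because the leaves pave $L$ by affine spaces.
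\end{proof}

\subsection{The axioms}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Lemma~\ref{lem:hbar} the class $S_f$ satisfies the normalization and boundary axioms. Let $h$ be maximal among the fixed points with $n_h\neq0$. Then $S_f|_h=n_he(N_h^-)$, which is not divisible by $\hbar$. Hence $h=f$. So $n_h\neq0$ implies $h\leq f$, which is the support axiom. Thus $S_f=\Stab(f)$, and (support-1) follows as well.

Let $\DD$ be of finite type, and let $E$ be a weight space of $N_{g,f}\subset N_g^-$. Embed $E$ in the repelling set of $g$. Each line in $E$ is then an invariant curve. If a non-zero point of $E$ were in $\Leaf(h)$ with $h\leq f$, the line through it would join $g$ to $h$, and $g<h$. This contradicts the definition of $N_{g,f}$. So $S_f$ vanishes on $E\setminus0$, and by the Gysin sequence $e(E)$ divides $S_f|_g$. The weights of $N_g^-$ have the form $u_U-u_{U'}+l\hbar$ and are negative on $\sigma$, so distinct ones are not proportional. This gives (support-2).
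\end{proof}

\begin{corollary}\label{cor:two}
If $\DD$ is of finite type and has two D5 branes, then $\Mon(f,g)$ has at most one element. Hence $\Stab(f)|_g$ is a product of non-zero linear forms if $\Mon(f,g)\neq\emptyset$, and is $0$ otherwise.
\end{corollary}

\begin{proof}
Number the two colors so that $\sigma$ is larger on color $2$. Since levels are non-negative, the butterfly of weight $\uu_2$ has color $2$ throughout. Each vertical step in the other butterfly is a cell, so by Lemma~\ref{lem:count} the colors weakly increase down its columns. The number of dots of each color in each column is prescribed by $f$.
\end{proof}

\section{Stable envelopes are tautological}\label{sec:taut}

\subsection{Switching two D5 branes}
Let $U$ be immediately left of the D5 brane $U'$, with adjacent D3 branes $X_1,X_2,X_3$. Interchange $U$ and $U'$, letting each keep its number $k_U$, its variable and its ties. This gives a diagram $\widetilde\DD$ and a bijection $g\mapsto\tilde g$ of fixed points. Only the dots over $X_2$ change, and by (B2) they are determined by those over $X_1$. Hence $\HH(\Ch(\DD))=\HH(\Ch(\widetilde\DD))$, as in \cite[\S8]{RS}. The effect of this move on stable envelopes in finite type is studied in \cite{BR1,W}, and its effect on tangent spaces in \cite{GR}. The version we need follows from \eqref{eq:main}.

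\begin{proposition}\label{prop:swap}
Suppose $k=k_{U'}-k_U\geq0$, and let
\[
R=\sum_{i=1}^k\Big(\frac{\uu_U}{\uu_{U'}}\hb^i+\frac{\uu_{U'}}{\uu_U}\hb^{1-i}\Big).
\]
Then $\dim\Ch(\DD)=\dim\Ch(\widetilde\DD)+2k$. If $\sigma$ is generic for both diagrams, then $\Stab(f)|_g=e(R^-)\Stab(\tilde f)|_{\tilde g}$ for all $f,g$.
\end{proposition}

\begin{proof}
In each butterfly, each column over $X_2$ is matched by $A$-arrows with the whole of one of its two neighboring columns. So a monotone coloring is determined by the dots not over $X_2$. In terms of these, the conditions that Lemma~\ref{lem:mono} imposes at $U$ and $U'$ are as follows. Levels weakly increase down the columns over $X_1$ and $X_3$. Two dots of equal weight over $X_1$ and $X_3$ have equal color, and a dot without such a partner has level $0$. These conditions do not depend on the order of $U$ and $U'$. By (B2) for $f$, they also give the prescribed colors over $X_2$. So we get a bijection $\Mon(f,g)\to\Mon(\tilde f,\tilde g)$.

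For a monotone coloring, the identity $\xi_{U^-}-\xi_{U^+}=\uu_U[k_U]$ holds with colors taken into account, by Lemma~\ref{lem:mono}(1). It turns the $U$-summand of \eqref{eq:T} into
\[
\xi_{U^-}\xi_{U^-}^*+\hb\xi_{U^+}\xi_{U^+}^*+\hb\uu_U\xi_{U^+}^*+\hb^{k_U}\uu_U^{-1}\xi_{U^-}.
\]
Write $\xi_i=\xi_{X_i}$. Since $\xi_2=\xi_1-\uu_U[k_U]=\xi_3+\uu_{U'}[k_{U'}]$, the summands of $U$, $U'$ and $X_2$ add up to
\[
\xi_1\xi_1^*+\hb\xi_3\xi_3^*+\hb(\uu_U+\uu_{U'})\xi_3^*+\Big(\frac{\hb^{k_U}}{\uu_U}+\frac{\hb^{k_{U'}}}{\uu_{U'}}\Big)\xi_1+\frac{\uu_U}{\uu_{U'}}\,\hb\,\frac{1-\hb^{k_{U'}-k_U}}{1-\hb}.
\]
Only the last term is not symmetric in $U$ and $U'$, and subtracting its mirror image gives $R$. So the colored classes $T_\kappa$ of the two diagrams differ by $R$, and both claims follow.
\end{proof}

\subsection{Reduction to quiver varieties}
A Hanany--Witten transition moves a D5 brane $U$ across an adjacent NS5 brane. It lowers $k_U$ by one if $U$ moves left, and raises it by one if $U$ moves right. It induces an isomorphism of bow varieties, under which the old and new middle bundles add up to the two neighboring bundles plus a character \cite[\S7]{NT}, \cite[\S3.3]{RS}. The isomorphism is built functorially from the spaces $W_X$ and $\C_U$, and is $\T$-equivariant after $\uu_U$ is multiplied by a monomial in $\hb$ and $\tb$. So it preserves $\HH$ and stable envelopes.

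\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
We prove the claim for all chambers together, by lexicographic induction on $(\dim\Ch,\sum_U|k_U|)$.

If all $k_U=0$, then $\Ch$ is a Nakajima quiver variety, with the same tautological bundles \cite[\S2.6]{NT}. By \cite[Theorem 1.2]{MN} their Chern classes generate $H^*(\Ch)$. By the Leray--Hirsch theorem their equivariant Chern classes generate $H^*_{\T}(\Ch)$, and the claim follows.

If some $U$ is immediately left of some $U'$ with $k_U<k_{U'}$, then Proposition~\ref{prop:swap} reduces the claim to a variety of smaller dimension.

Otherwise $k_U$ weakly decreases along each maximal run of D5 branes. If some $k_U$ is positive, we may assume that $U$ is the first brane of its run. Then $d_{U^-}>0$, so there is a 5-brane immediately to its left, and it is an NS5 brane. Moving $U$ across it lowers $\sum|k_U|$. If some $k_U$ is negative, we move the last brane of its run to the right in the same way.
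\end{proof}

\section{The formula in K theory}

\subsection{Stable envelopes with a slope}
A {\em slope} is a real combination $s=\sum s_X\det\xi_X$; here $\A$-weights of determinants are written additively. Put
\[
\omega_g=s|_g+\tfrac12\det N_g^--\tfrac12\det T^{1/2}|_g.
\]
For a real cocharacter $\tau$ of $\A$, let $\deg_\tau$ of a Laurent polynomial be the largest $\tau$-weight of its monomials, and extend $\deg_\tau$ to quotients by subtraction.

\begin{definition}[{\cite[\S9]{O}}]\label{def:K}
A K theoretic stable envelope of $f$ with slope $s$ is a class $S\in K_{\T}(\Ch)$ supported on $\Slope(f)$, such that $S|_f=e^K(N_f^-)$ and
\begin{equation}\label{eq:small}
\deg_\tau S|_g+\langle\tau,\omega_f\rangle\leq\deg_\tau e^K(N_g^-)+\langle\tau,\omega_g\rangle\qquad\text{for all $g$ and $\tau$.}
\end{equation}
\end{definition}

This differs from the normalization of \cite{O} by a sign and a monomial. For generic $s$ the class is unique. For a prefactor $\LL$ define
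\[
W^K_f=\frac1{\prod_{U,Y}d_Y^U!}\,\Sym\big(\LL\,e^K(T^-)\big).
\]
The proof of Theorem~\ref{thm:main}(1) applies without change, and gives $\lim_gW_f^K=S^K_f|_g$ for the class of Proposition~\ref{prop:virtual}. We say that {\em $\LL$ has slope $s$} if these limits are the restrictions of a class as in Definition~\ref{def:K}.

For an NS5 brane $V$ of $\hD$ put $M^U_V=\delta_V(d^U)$ if $V<U$, and $M_V^U=\delta_V(d^U)+1$ if $V>U$. Then $M^U$ is a 01-sequence. In finite type it is a column of the binary contingency table of $f$ \cite[\S4.2]{RS}. An {\em inversion} of $M^U$ is a pair $V<V'$ with $M^U_V=1$ and $M^U_{V'}=0$; there are finitely many. Pull back the numbers $s_X$ to $\hD$, and put $s(V,V')=\sum_{V<Y<V'}s_Y$. For any four NS5 branes $V_1<V_2<V_3<V_4$, not necessarily consecutive, consider the condition
\begin{equation}\label{eq:floor}
\lfloor s(V_1,V_3)\rfloor+\lfloor s(V_2,V_4)\rfloor=\lfloor s(V_1,V_4)\rfloor+\lfloor s(V_2,V_3)\rfloor.
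\end{equation}

\begin{theorem}\label{thm:K}
Assume that $s(V,V')\notin\Z$ for all inversions of all $M^U$.
\begin{enumerate}
\item Suppose \eqref{eq:floor} holds whenever some $M^U$ takes the values $1,1,0,0$ on $V_1,V_2,V_3,V_4$. Then there is a prefactor of slope $s$.
\item Let $\DD$ be of finite type, with any number of NS5 branes followed by two D5 branes $U_1,U_2$, and let $\sigma$ be standard. Suppose the ties of $f$ join $U_2$ to $V_1,V_2$ and $U_1$ to $V_3,V_4$. If \eqref{eq:floor} fails for this quadruple, then there is no prefactor of slope $s$.
\end{enumerate}
\end{theorem}

The hypotheses of (1) hold for all $f$ if the $s_X$ are small and all positive, or small and all negative. They hold for all generic $s$ if no $M^U$ contains the pattern $1,1,0,0$. The prefactor is given explicitly in the proof.

\subsection{The degree of a term}
Let $\xi^U_Y$ be the sum of the roots matched with the column over $Y$ of the butterfly of $U$ in $f$. Up to its normalizing constant, every prefactor can be written as
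\begin{equation}\label{eq:prefactor}
\LL=\det\big((T^{1/2})^+\big)^{-1}\prod_U\Big(\prod_V(\det\xi^U_{V^-})^{\delta_V(d^U)}\prod_Y(\det\xi_Y^U)^{n_Y^U}\Big),\qquad n^U_Y\in\Z.
\end{equation}
Define real numbers $\phi^U_V$, up to a constant depending on $U$, by
\[
\phi^U_V-\phi^U_{V'}=\sum_{V<Y<V'}(n^U_Y-s_Y)\qquad\text{for }V<V'.
\]
Every family with $\phi^U_V-\phi_{V'}^U\equiv-s(V,V')\pmod\Z$ arises from some prefactor.

Fix $\kappa\in\Mon(f,g)$ and $\tau$, and put $\theta(x)=-\langle\tau,\eta(x)\rangle$. For real $y\neq0$ let $v^{U,y}_Y$ be the number of dots $x$ that are substituted into $\xi_Y^U$ and satisfy $\theta(x)/y>1$. By Lemma~\ref{lem:mono}(1) the function $v^{U,y}$ is unframed. Below, a dot product is a sum over the NS5 branes of $\hD$.

\begin{lemma}\label{lem:degree}
Replace $S|_g$ by $\LL_\kappa e^K(T_\kappa^-)$ in \eqref{eq:small}. Then the left side minus the right side equals
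\[
\sum_U\int_0^\infty\Big(\phi^U\cdot\delta-\tfrac12\,\delta\cdot\delta\Big)dy+\sum_U\int_{-\infty}^0\Big((M^U-\phi^U)\cdot\delta-\tfrac12\,\delta\cdot\delta\Big)dy,
\]
where $\delta=\delta(v^{U,y})$.
\end{lemma}

\begin{proof}
For a bigraded character put $p(\alpha,\beta)=-\langle\tau,\beta\rangle$ and $q(\alpha,\beta)=|\langle\tau,\alpha\rangle|$, and extend $p$ and $q$ additively. Thus $p$ is the $\tau$-weight of a monomial under $\kappa$ minus its $\tau$-weight at $f$. Since $\deg_\tau(1-w^{-1})=\frac12(|\langle\tau,w\rangle|-\langle\tau,w\rangle)$ for $w\neq1$, the difference in question is
\[
p(\LL)-p(s)-\tfrac12p(T^-)+\tfrac12p(T^{1/2})+\tfrac12q(T^-)-\tfrac14q(T).
\]
By Lemma~\ref{lem:rank}(1) we have $p(T^-)=p((T^{1/2})^-)-p((T^{1/2})^+)$ and $q(T)=2q(T^-)+q(T^0)$. So the difference equals
\begin{equation}\label{eq:diff}
p(\LL)-p(s)+p\big((T^{1/2})^+\big)+\tfrac12p\big((T^{1/2})^0\big)-\tfrac14q(T^0).
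\end{equation}

The third term cancels against the first factor of \eqref{eq:prefactor}. Monomials of trivial color involve only one butterfly of $f$, so the rest is a sum over $U$. Fix $U$, drop it from the superscripts, and let
\[
\ell_Y=p(\xi_Y^U)=\int\sgn(y)\,v_Y^y\,dy.
\]
The function $\ell$ is unframed; write $\ell_U$ for its value on $U^\pm$. Then $\sum_Y(n_Y-s_Y)\ell_Y=\phi\cdot\delta(\ell)$. By \eqref{eq:half}, the first four terms of \eqref{eq:diff} contribute
\[
\phi\cdot\delta(\ell)+\sum_V\delta_V(d)\ell_{V^-}+\tfrac12\sum_V(d_{V^-}\ell_{V^+}-d_{V^+}\ell_{V^-})+\tfrac12(1-k_U)\ell_U.
\]
Telescoping gives $\sum_V(d_{V^+}\ell_{V^+}-d_{V^-}\ell_{V^-})=k_U\ell_U$ and $M\cdot\delta(\ell)=\delta(d)\cdot\delta(\ell)-\ell_U$. With these the contribution becomes
\[
(\phi-\tfrac12M)\cdot\delta(\ell)=\int\sgn(y)\,(\phi-\tfrac12M)\cdot\delta\,dy.
\]

A monomial of trivial color with ends $x,x'$ has $q=|\theta(x)-\theta(x')|$. This is the measure of the set of $y$ for which exactly one of $\theta(x)/y$ and $\theta(x')/y$ exceeds $1$. So by \eqref{eq:T1} the contribution of $U$ to $q(T^0)$ is
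\[
\int\Big(2v^y_{U^-}-2\,\delta\cdot(\delta(d)-\delta)\Big)dy=2\int(\delta\cdot\delta-M\cdot\delta)\,dy.
\]
Inserting both contributions in \eqref{eq:diff} proves the lemma.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:K}}

\begin{proof}[Proof of (1)]
Fix $U$. We first choose $\phi=\phi^U$ so that
\begin{equation}\label{eq:window}
M_V-M_{V'}-1<\phi_V-\phi_{V'}<1\qquad\text{for all }V<V'.
\end{equation}
If $M$ has no inversion, take all $\phi_V\in[0,1)$. Otherwise let $V_1$ be the position of the first $1$, and $V_4$ that of the last $0$. Normalize $\phi_{V_4}=0$. Take $\phi_V\in[0,1)$ if $M_V=1$, and $\phi_V\in(\phi_{V_1}-1,\phi_{V_1}]$ if $M_V=0$. Then \eqref{eq:window} is clear for all pairs that are not inversions. For an inversion $V_2<V_3$ we have, with $\{\cdot\}$ the fractional part,
\[
\phi_{V_2}-\phi_{V_3}=\{-s(V_2,V_4)\}+\{-s(V_1,V_3)\}-\{-s(V_1,V_4)\}=\{-s(V_2,V_3)\}\in(0,1).
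\]
The second equality is trivial if $V_2=V_1$ or $V_3=V_4$, and is \eqref{eq:floor} otherwise. So \eqref{eq:window} holds. Let $\LL$ be a prefactor that gives these numbers $\phi^U$.

A non-zero unframed function $v$ with values in $\Z_{\geq0}$ is the sum of the indicator functions of the connected components of the sets $\{v\geq i\}$, $i\geq1$. These components are intervals bounded by NS5 branes, and their number is $\frac12\sum|\delta_V|\leq\frac12\delta\cdot\delta$. Adding \eqref{eq:window} over them, we see that both integrands in Lemma~\ref{lem:degree} are negative wherever $v^{U,y}\neq0$. So every term of $S_f^K|_g$ satisfies \eqref{eq:small}, and hence so does the sum. By Lemma~\ref{lem:hbar}, the inequality is strict if $g\neq f$ and $\tau=\pm\sigma$, and $S^K_f|_f=e^K(N_f^-)$.

Finally let $h$ be maximal with $r_h\neq0$ in Proposition~\ref{prop:virtual}, so that $S_f^K|_h=r_he^K(N_h^-)$. If $h\neq f$, adding the strict inequalities for $\sigma$ and $-\sigma$ gives $\deg_\sigma r_h+\deg_{-\sigma}r_h<0$. This is impossible for a non-zero Laurent polynomial. So $S_f^K$ is supported on $\Slope(f)$.
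\end{proof}

\begin{proof}[Proof of (2)]
For $i\in\{1,2\}$ and $j\in\{3,4\}$, let $g$ be obtained from $f$ by tying $V_i$ to $U_1$ and $V_j$ to $U_2$ instead. The butterfly of $U_1$ gains one dot in each column between $V_i$ and $V_j$. Give the color $2$ to the bottom dots of these columns and to the butterfly of $U_2$, and give the color $1$ to all other dots.

This $f$-coloring is monotone. Indeed, number the dots in each column of the first butterfly from the top. The color is $2$ exactly when this number exceeds the height $d^{U_1}_Y$ of the column in $f$. A $C$-arrow goes left and keeps the number, and a $D$-arrow goes right and raises it by one, while $d_Y^{U_1}$ grows by $0$ or $1$ across each NS5 brane. The other arrows join equal colors. By Corollary~\ref{cor:two} there is no other monotone coloring, so $\lim_gW^K_f$ is a single non-zero term.

The dots with non-trivial excess all have the same value $\theta$, which takes both signs as $\tau$ varies. For $y$ between $0$ and $\theta$, the function $v^{U_2,y}$ is the indicator of the interval from $V_i$ to $V_j$; all other $v^{U,y}$ vanish. By Lemma~\ref{lem:degree}, condition \eqref{eq:small} says that $0\leq\phi_{V_i}-\phi_{V_j}\leq1$ for $\phi=\phi^{U_2}$. Hence $\phi_{V_i}-\phi_{V_j}=\{-s(V_i,V_j)\}$ for all four pairs. Since
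\[
(\phi_{V_1}-\phi_{V_3})+(\phi_{V_2}-\phi_{V_4})=(\phi_{V_1}-\phi_{V_4})+(\phi_{V_2}-\phi_{V_3}),
\]
this forces \eqref{eq:floor}.
\end{proof}

\end{document}
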